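# Expansions by sorting, gluing by roots: a short proof of the logarithmic degeneration formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the two main theorems of Ranganathan's *Logarithmic Gromov–Witten theory with expansions*. The first is the existence of proper moduli spaces of transverse maps to expansions of a toroidal pair. The second is the degeneration formula. We write the expansions down explicitly, and we reduce gluing to one equation $q^m=c$ at each node.

## 1. Introduction

**Previous results.** Li [Li] constructed relative Gromov–Witten theory for a smooth divisor and proved the degeneration formula for double point degenerations. Kim, Lho and Ruddat [KLR] gave a direct logarithmic proof in that case. For general toroidal degenerations, Abramovich, Chen, Gross and Siebert [ACGS1] decomposed the virtual class over rigid tropical maps. Parker [Pa] proved a gluing formula for exploded manifolds.

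Ranganathan [R] proved Theorems A and B below; see also the survey [R2]. He builds expansions by toroidal weak semistable reduction [AK]. To glue, he passes to extended cone complexes and subdivides until the expansions of all components fit together. He then counts logarithmic lifts of the glued transverse maps. Maulik and Ranganathan [MR] build on this to obtain a numerical formula. Other approaches to gluing first develop a larger theory, of punctured maps [ACGS2, Wu, Gr] or of pierced maps [HHS].

**What is new.** The theorems are Ranganathan's. The contribution is the proof, which rests on two elementary propositions.

1. Proposition 2 breaks each tropical edge at an explicit list of points and sorts their coordinates. The image of the tropical curve is then already a fan, and this fan is the expansion. Flatness, reducedness and transversality are visible in its three local models.
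2. Proposition 4 computes the functor of points of a component of the degenerate moduli space, on all strata at once and before any expansion. A point consists of ordinary log maps to the components, with matching evaluations, and one root for each edge.

We use no semistable reduction, extended tropicalization, glued family of expanded targets, theorem on logarithmic lifts, or negative contact order. The quoted inputs are foundational and are listed in §2.2.

**Borrowed ideas.** Ordering tropical quantities underlies Li's spaces, and also [RSW] and [Mo]. The monoid $\mathcal M_S[t]$ of §4 is an algebraic relative of Parker's tropical completion. It also resembles the final puncturing of [ACGS2], and passing to its weight zero part is as in [HMU]. For transverse maps the root equation appears in [NS] and [KLR]. The use of evaluation stacks comes from [ACGS2]. The proofs of Theorem B(a) and (b) are those of [ACGS1].

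## 2. Setting and statements

### 2.1 Conventions

We work over $\mathbb C$, with rational Chow groups. Log structures and their fibre products are fine and saturated (fs). A *toroidal* stack is a log smooth one. It is normal, and its *interior*, where the log structure is trivial, is smooth and dense. A geometric point $x$ of a log stack has a cone $\sigma_x=\operatorname{Hom}(\overline{\mathcal M}_x,\mathbb R_{\ge0})$.

A *modification* is given by compatible subdivisions of these cones and compatible sublattices of finite index. As in [R], root constructions are thus allowed. A modification is proper, log étale, of Deligne–Mumford (DM) type, and an isomorphism over the interior.

Let $B$ be a point, or $(\mathbb A^1,0)$ with coordinate $t$. A *target* is a projective log smooth morphism $X\to B$, with $X$ toroidal without self-intersection. Write $\Sigma_X$ for its cone complex and $\mathcal A_X$ for its Artin fan, and put $\mathcal A=\mathcal A_X\times_{\mathcal A_B}B$. The map $X\to\mathcal A$ is strict and smooth. Fix a genus $g$, a curve class, and $n$ markings with contact orders.

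### 2.2 Quoted results

Besides basic toroidal geometry [KKMS] and the local structure of log curves [Ka], we use the following.

**(Q1) Log stable maps** [Ch, AC, GS, ACMW, AW, ACGS1]. Stable log maps to $X/B$ are represented by a log DM stack $M$, proper over $B$. Prestable log maps to $\mathcal A/B$ are represented by a log algebraic stack $\mathfrak M$, log étale over $\mathfrak M_{g,n}\times B$. The cone of a point of $\mathfrak M$ is the cone of all tropical maps of its combinatorial type.

The map $\varepsilon:M\to\mathfrak M$ is strict. It identifies $M$ with an open substack of the stack of sections of $\mathfrak C\times_{\mathcal A}X\to\mathfrak C$, where $\mathfrak C$ is the universal curve. The usual obstruction theory for sections gives $[M]^{\rm vir}=\varepsilon^![\mathfrak M]$.

For any pure-dimensional $\mathfrak B\to\mathfrak M$, we give $M\times_{\mathfrak M}\mathfrak B$ the virtual class $\varepsilon^![\mathfrak B]$. Before modifying $\mathfrak M$, we always restrict to a finite type open neighbourhood of the image of $M$.

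**(Q2) Virtual pullback** [Ma, HW]. Virtual pullbacks are functorial and commute with Gysin maps. Let $\mathfrak B'\to\mathfrak B$ be proper, of DM type and of degree $d$, between stacks of the same pure dimension. Then the virtual pullback of $[\mathfrak B']$ pushes forward to $d$ times that of $[\mathfrak B]$.

**(Q3) Sections with prescribed values** ([ACGS2, §4]; compare [Be]). This is a fact about ordinary stacks. Let $\pi:\mathfrak C\to\mathfrak B$ be a nodal curve, and let $Z\to\mathfrak C$ be smooth and representable. Let $p\subset\mathfrak C$ be a disjoint union of marked or nodal sections, with ideal $I$. Sections of $Z$ over $p$ form a stack $\mathfrak E$, smooth over $\mathfrak B$.

The stack of sections $f$ of $Z$ has a perfect obstruction theory over $\mathfrak E$, dual to $R\pi_*(I\otimes f^*T_{Z/\mathfrak C})$. It assigns to a square-zero extension the torsor of local extensions of $f$ with the prescribed values on $p$. It is compatible with the theory over $\mathfrak B$, so the two give the same virtual classes.

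### 2.3 The theorems

An *expansion* of $X$ over $S$ is a morphism $\mathcal X\to X\times_BS$ with two properties.

- Locally on $S$, it is defined by a cone complex embedded in $\sigma_x\times\Sigma_X$. In particular it is representable, separated, and a log étale monomorphism.
- Smooth-locally, $\mathcal X\to S$ is one of
$$S,\qquad S\times(\mathbb A^1,0),\qquad \{xy=a\}\subset S\times\mathbb A^2\quad(a\in\mathcal M_S).\tag{1}$$

So $\mathcal X\to S$ is flat, and its fibres are reduced with only double points. As in [R], they need not be proper.

A log map from a curve to $\mathcal X$ is *transverse* if, in each fibre, only markings map to the boundary and only nodes map to the double locus. At these points the map must be $x=\xi^m$, respectively $(x,y)=(\xi^m,\eta^m)$, up to units, where $m$ is the contact order.

**Theorem A.** *For every target there is a modification $\mathfrak K\to\mathfrak M$ such that $K=M\times_{\mathfrak M}\mathfrak K$ has the following properties.*

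1. *It carries an expansion $\mathcal X$, a log curve $\mathcal C'$ subdividing the universal curve, and a transverse lift $\mathcal C'\to\mathcal X$ of the universal map.*
2. *It is a DM stack, proper over $B$. It is virtually smooth over $\mathfrak K$, which is toroidal of pure dimension $3g-3+n+\dim B$.*
3. *It has a forgetful map to $\mathfrak M_{g,n}$ and evaluation maps to the strata of $X$. The class $[K]^{\rm vir}$ pushes forward to $[M]^{\rm vir}$.*

Our $\mathfrak K$ is obtained by subdividing and then multiplying all lattices by one integer $k$.

Now take a target $Y\to\mathbb A^1$, and let $\Sigma_1$ be the polyhedral complex $\{t=1\}\subset\Sigma_Y$. The cone at the generic point of a component of $\mathfrak K_0$ is a ray. Its point at $t=1$ is a tropical map $\rho$ to $\Sigma_1$. Let $m_\rho$ be $k$ times the least positive integer that clears the denominators of the vertex positions and edge lengths of $\rho$.

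Normalize the union of the components with tropical map $\rho$. Over it, the identifications of the tropical map with $\rho$ form an $\operatorname{Aut}(\rho)$-torsor $\mathfrak K_\rho$. We give $\mathfrak K_\rho$ its own toroidal log structure. The stack $K_\rho$ is the base change of $M\to\mathfrak M$ to $\mathfrak K_\rho$, with log structure pulled back from $\mathfrak K_\rho$. It parametrizes maps to expansions marked by $\rho$, and has a finite map $j_\rho$ to $K_0$. Define $\mathfrak M_\rho$ and $M_\rho$ from $\mathfrak M_0$ in the same way. The $\rho$ that occur for $\mathfrak M_0$ are the *rigid* ones, whose type has a ray as its cone.

We say $\rho$ is in *standard position* if:

- each vertex $v$ maps to an integral vertex $w_v$ of $\Sigma_1$;
- each bounded edge $e$ maps bijectively onto an edge of $\Sigma_1$ and has integer length $\ell_e$.

Such a $\rho$ is rigid. As in [R], the gluing formula is stated after $Y$ has been prepared by a subdivision and a base change. Section 6 checks that this achieves standard position and loses nothing.

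Orient $e$ from $v$ to $v'$, and write
$$w_{v'}-w_v=\ell_em_eu_e,\qquad u_e\text{ primitive},\quad m_e\in\mathbb Z_{>0}.$$
Let $X_v$ be the component of $Y_0$ dual to $w_v$, and let $D_e\subset X_v\cap X_{v'}$ be the closed stratum dual to $e$. Give both their toroidal log structures.

Let $M_v,\mathfrak M_v,K_v,\mathfrak K_v$ be the spaces above for the target $X_v$. The genus is that of $v$. The markings are the legs and half-edges at $v$, and their contact orders are their slopes modulo $w_v$. The products $\prod M_v$ and $\prod K_v$ include the finite disjoint union over splittings of the curve class.

**Theorem B.**

(a) *For every $b\in\mathbb A^1$ we have $[K_b]^{\rm vir}=b^![K]^{\rm vir}$. In particular these classes agree in $A_*(K)$.*

(b) *We have*
$$[K_0]^{\rm vir}=\sum_\rho\frac{m_\rho}{|\operatorname{Aut}\rho|}\,j_{\rho*}[K_\rho]^{\rm vir}.$$

(c) *Let $\rho$ be in standard position. There is a virtually birational modification $P\to\prod_vK_v$ carrying smooth expansions $\mathcal D_e$ of the $D_e$, each with two evaluation sections. Let $\Delta$ be the relative diagonal of their fibre product $\mathcal D\to P$, and let $G\subset P$ be the locus where the sections agree. There are a virtually birational modification $\widetilde K_\rho\to K_\rho$ and a proper cutting map $\mu:\widetilde K_\rho\to G$ with*
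$$m_\rho\,\mu_*[\widetilde K_\rho]^{\rm vir}=\Big(\prod_em_e\Big)\,\Delta^![P]^{\rm vir}.$$

One may replace $K_\rho$ by $\widetilde K_\rho$ in (b), and [R] uses one symbol for both. In (c) we have $m_\rho=k$. This factor only records the root taken along $\mathfrak M_\rho$, and it is the same factor that appears in (b).

## 3. Expansions by sorting

**Lemma 1.** *Let $S$ be a log stack of finite type, with finitely many rational linear forms given on finitely many of its cones. There is a modification such that, on each new cone, the given forms are integral and totally ordered.*

*Proof.* The cones of $S$ form a finite diagram of face maps. Subdivide it barycentrically. The rays of a new cone are barycentres of cones of different dimensions, so no two of them are identified in the diagram. Hence a linear form on a new cone extends to a global conewise linear function: give it the value zero on all other rays.

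Extend in this way the restriction of each given form to each new cone. Cut along the zero sets of the pairwise differences of these finitely many functions. Finally, multiply all lattices by an integer that clears denominators. ∎

We call this *sorting* the forms. If two sorted forms agree at an interior point of a cone, they agree on the whole cone.

**Proposition 2.** *Let $S$ be a log stack of finite type over $B$. Let $C/S$ be a finite disjoint union of log curves and copies of $S$, with a log map $C\to\mathcal A$ over $B$. After a modification of $S$, there are a subdivision $C'$ of $C$ of the same kind and an expansion $\mathcal X$ with the following property. After any base change, every lift of $C\to\mathcal A$ to $X$ induces a transverse map $C'\to\mathcal X$.*

*If $C$ consists only of copies of $S$, then $\mathcal X\to S$ is strict and smooth.*

*Proof.* Over a cone $\sigma$ of $S$ we have tropical maps $F_s:\Theta_s\to\Sigma_X$, for $s\in\sigma$. The vertex positions $F_v(s)$ and edge lengths $\ell_e(s)$ are linear in $s$, and the slopes are constant. In this proof, legs count as edges of infinite length. Inserting bivalent vertices at integral linear distances along edges, compatibly with faces, turns a log curve into a log curve.

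*Step 1: coordinates.* Choose a smooth subdivision $\Sigma'$ of $\Sigma_X$ whose cones are determined by their rays. It is a union of faces of some $\mathbb R^r_{\ge0}$.

An edge sweeps out the cone $\{(s,a):0\le a\le\ell_e(s)\}$, and a vertex sweeps out $\sigma$. In these cones, the preimage of a cone of $\Sigma'$ is defined by inequalities of the forms $\lambda(s)\ge0$, $a\ge\lambda(s)$ and $a\le\lambda(s)$. Sort all these $\lambda$, together with $0$ and the finite $\ell_e$. Pulling back $\Sigma'$ now just inserts bivalent vertices. So we may assume $\Sigma_X=\Sigma'\subset\mathbb R^r$.

*Step 2: breaking the edges.* Let $U$ be the finite set of lines spanned by the nonzero slopes that occur anywhere on $S$. For each $L\in U$, fix a coordinate $x_L$ that is nonzero on $L$. For $L'\ne L$ in $U$, fix a rational projection $\pi_{LL'}:\mathbb R^r\to L$ that kills $L'$. Put $\pi_{LL}=0$.

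For $L\neq L'$, the lines $F_v+L$ and $F_w+L'$ can meet only at $F_v+\pi_{LL'}(F_w-F_v)$. Define the *$L$-levels* to be the linear forms
$$x_L\big(F_v+\pi_{LL'}(F_w-F_v)\big),\qquad v,w\text{ vertices},\quad L'\in U.$$
They include every $x_L(F_v)$. The *grid points* are the $F_v$, together with the points of the lines $F_v+L$ at which $x_L$ is an $L$-level. They depend linearly on $s$.

Let $N>0$ be divisible by all nonzero coordinates of all slopes. Sort the coordinates of the grid points, divided by $N$. Then break each edge of direction $L$ wherever $x_L$ is an $L$-level. The new edge lengths are integral by the choice of $N$. The resulting graph $\Theta'_s$ depends only on the tropical map $F_s$. So the construction is compatible with faces and isomorphisms, and it defines $C'$ globally.

*Step 3: the image is a fan.* Fix $s$, and let $z$ lie on the image of an edge of direction $L$. Then $x_L(z)$ is an $L$-level in each of these cases:

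- $z$ also lies on the image of an edge of another direction;
- $z$ is the image of an old vertex;
- $z$ is the image of a new vertex on an edge of direction $L$.

Hence the image of an open, noncontracted edge of $\Theta'_s$ contains no image of a vertex and meets no edge of another direction. If two parallel open segments meet, and neither contains an endpoint of the other, they are equal. So the images of any two open cells of $\Theta'_s$ are equal or disjoint.

Whether they are equal is decided by their endpoints and, for legs, their directions. The endpoints are grid points, whose coordinates are sorted. So the answer is constant on the interior of each face of $\sigma$.

It follows that the images in $\sigma\times\mathbb R^r$ of the cones of $\Theta'$ have equal or disjoint relative interiors. A face of such an image is the image of a face. These images therefore form a fan $\Phi$. Its formation is compatible with faces and isomorphisms, so it defines $\mathcal X\to X\times_BS$ globally.

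*Step 4: local models.* A cone of $\Phi$ lying over $\sigma$ has the form
$$\{(s,\,p(s)+au)\},\qquad\text{with}\quad a=0,\quad\text{or}\quad a\ge0,\quad\text{or}\quad 0\le a\le m\ell(s).$$
Here $p$ is integral and $u$ is primitive. In the last two cases, $mu$ is the slope of an edge mapping onto the cone, and $\ell$ is its length. The lattice points of the cone are those with $s$ and $a$ integral. So the corresponding toric charts over $S$ are exactly (1).

The map $\mathcal X\to S\times_{\mathcal A_\sigma}\mathcal A_\Phi$ is a base change of $X\to\mathcal A$, so it is strict and smooth. Thus $\mathcal X$ is an expansion. Vertices and contracted edges of $\Theta'$ map onto cones of the first kind. Every other edge maps onto its cone by multiplication by $m$ in the edge coordinate. This is transversality. If there are no edges, only the first kind of cone occurs. ∎

**Proof of Theorem A.** Apply Proposition 2 to the universal curve over $\mathfrak M$. This gives $\mathfrak K$ and assertion 1. Since $\mathfrak K\to\mathfrak M$ is proper, log étale and of DM type, assertion 2 follows from (Q1). The curve $\mathcal C'$ and its markings give the forgetful and evaluation maps. Since $\mathfrak K\to\mathfrak M$ is birational, (Q2) gives the pushforward. ∎

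**Proof of Theorem B(a) and (b).** The stack $\mathfrak K$ is log smooth over $\mathbb A^1$. So it is reduced and $t$ is nonconstant on each component. Hence $b^![\mathfrak K]=[\mathfrak K_b]$, and applying $\varepsilon^!$ gives (a).

The order of $t$ along a component of $\mathfrak K_0$ is its value on the primitive generator of the corresponding ray. This value is $m_\rho$. So $[\mathfrak K_0]$ is the sum of the pushforwards of the classes $m_\rho[\mathfrak K_\rho]/|\operatorname{Aut}\rho|$. Applying $\varepsilon^!$ and (Q2) gives (b). ∎

## 4. Gluing by roots

No expansions appear in this section. Fix $\rho$ in standard position.

### 4.1 Making $t$ infinitely large

For a log stack $S$, consider the sheaf of monoids
$$\mathcal M_S[t]=\mathcal M_S\ \sqcup\ \coprod_{n>0}\mathcal M_S^{\rm gp}\,t^n\ \subset\ \mathcal M_S^{\rm gp}\times t^{\mathbb Z}.$$
Call the exponent of $t$ the *weight*. Extend the structure map $\mathcal M_S\to\mathcal O_S$ by sending sections of positive weight to $0$.

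An *inflation* of $S$ is the same underlying stack with an fs log structure that is contained in $\mathcal M_S[t]$ and contains $\mathcal M_S$ and $t$. It lies over the origin of $\mathbb A^1$. A *map of inflations* is a log map preserving $t$ and weights.

Here is the basic example. Let $W\to\mathbb A^1$ be log smooth, and let $Z$ be a normalized component of $W_0$ of multiplicity one, with its toroidal log structure. Then $Z^\dagger=(\underline Z,\mathcal M_W|_Z)$ is an inflation of $Z$, with weight the order of vanishing along $Z$. Indeed, in a toric chart the monomials of order zero form a facet. This facet is a chart for $Z$ and generates the kernel of the order, and $t$ has order one. In this way we obtain $X_v^\dagger$ and $\mathfrak M_\rho^\dagger$.

**Lemma 3.** *Locally on a log scheme $S$, any finite set of sections of $\mathcal M_S[t]$ lies in an inflation. If $Z^\dagger$ is an inflation of $Z$, then a log map $S\to Z$ is locally the same as a map of inflations $T\to Z^\dagger$, up to enlarging the inflation $T$ of $S$.*

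*Proof.* Choose a chart $Q\to\mathcal M_S$ such that the given sections come from $Q^{\rm gp}\times t^{\mathbb Z}$. Adjoin $t$ and the given sections of positive weight to $Q$, and saturate. The weight zero part is still $Q$, so this is a chart for an inflation.

A map of inflations restricts in weight zero to a log map $S\to Z$. Conversely, a log map $S\to Z$ extends uniquely to a map from $\mathcal M_Z[t]$ to $\mathcal M_S[t]$ fixing $t$. Choose $T$ to contain the images of the generators of a chart of $Z^\dagger$. ∎

The weight is a point in each cone of an inflation $T$. A log map over $T$ therefore has a tropical map "at the weight". Call the log map *$\rho$-marked* if this tropical map is identified with $\rho$, compatibly with generization. We obtain:

> $(*)$ Locally on $S$, an $S$-point of $\mathfrak M_\rho$ is a $\rho$-marked log map to $\mathcal A$ over an inflation $T$ of $S$, up to enlarging $T$. The same holds for $M_\rho$ and stable log maps to $Y$.

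By Lemma 3, it is enough to identify $\rho$-marked maps over $T$ with maps of inflations $T\to\mathfrak M_\rho^\dagger$. One direction is pullback of the universal family. For the other, consider the classifying map $T\to\mathfrak M$. Since $\rho$ is rigid, (Q1) shows that it sends the weight to a point on a ray. This ray selects a local branch of $\mathfrak M_0$. The ideal of that branch is generated by monomials of positive weight, which vanish on $T$. So $T$ maps to the branch, and the marking lifts it uniquely to $\mathfrak M_\rho^\dagger$. The statement for $M_\rho$ follows because $M\to\mathfrak M$ is strict.

### 4.2 The gluing proposition

The component of $\mathcal A_0$ dual to $w_v$, with its toroidal log structure, is $\mathcal A_{X_v}$. To see this, note that a chart of $\mathcal A$ is a toric variety modulo the torus $\ker t$. Since $t(w_v)=1$, this torus acts simply transitively on the open orbit of the divisor of $w_v$. In particular, $X_v\to\mathcal A_{X_v}$ is the restriction of $Y\to\mathcal A$ on underlying stacks.

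Let $f_v:C_v\to X_v$ be an $S$-point of $M_v$. The marking belonging to $e$ has contact order $m_e>0$, so it maps into $D_e$. Sections of $\mathcal M_{D_e}$ have contact order zero, so along the marking they pull back into $\mathcal M_S$. This defines a log map $\mathrm{ev}_e:S\to D_e$. The other end of $e$ gives $\mathrm{ev}'_e$.

Let $\mathfrak E_v\to\mathfrak M_v$ parametrize lifts to $X_v$ of the map at the markings that belong to edges. Let $\mathfrak E_\rho\to\mathfrak M_\rho$ parametrize lifts to $Y$ at the nodes that belong to edges, which we call the *gluing nodes*. Both morphisms are strict and smooth. The evaluations are already defined on $\prod\mathfrak E_v$.

**Proposition 4.** *Cutting at the gluing nodes defines compatible log maps*
$$M_\rho\to\prod M_v,\qquad\mathfrak E_\rho\to\prod\mathfrak E_v,\qquad\mathfrak M_\rho\to\prod\mathfrak M_v.$$
*The second factors through the fs fibre product defined by the equations $\mathrm{ev}_e=\mathrm{ev}'_e$. Locally on that fibre product there are sections $c_e$ of $\mathcal M^{\rm gp}$ such that $\mathfrak E_\rho$ is the functor of solutions of*
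$$q_e^{m_e}=c_e,\qquad q_e\in\mathcal M^{\rm gp}.\tag{2}$$
*Moreover $M_\rho=\mathfrak E_\rho\times_{\prod\mathfrak E_v}\prod M_v$.*

*Proof.* We compute $S$-points using $(*)$, working locally on $S$ and enlarging $T$ freely. We treat $M_\rho$ first.

*Curves.* Let $C/T$ be the source of a $\rho$-marked map. The gluing nodes are those whose smoothing parameters have positive weight. These parameters vanish in $\mathcal O_S$, so we can separate the gluing nodes and mark their preimages. All other smoothing parameters lie in $\mathcal M_S$. The pieces are therefore log curves $C_v$ over $S$.

Conversely, take log curves $C_v/S$ and glue their underlying curves. Fix coordinates $\xi$ on $C_v$ and $\eta$ on $C_{v'}$ at the two markings of $e$. A log curve structure at the glued node is exactly a choice of the product $\xi\eta\in\mathcal M_T$, mapping to $0$ in $\mathcal O_S$ [Ka]. It must have weight $\ell_e$, so
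$$\xi\eta=q_e\,t^{\ell_e},\qquad q_e\in\mathcal M_S^{\rm gp}.\tag{3}$$
By Lemma 3, every $q_e$ is allowed. Thus $C$ is equivalent to the data $(C_v,q_e)$.

Write $C_v^\dagger=(\underline C_v,\mathcal M_C|_{C_v})$. This is an inflation of $C_v$. At a gluing node, the extra generator $\eta=q_e\xi^{-1}t^{\ell_e}$ has positive weight and vanishes on $C_v$.

*Maps on the pieces.* A $\rho$-marked map $f:C\to Y$ pulls the weight of $C_v^\dagger$ back to $w_v$. So the monomials generating the ideal of $X_v$ vanish on $C_v$, and $f$ restricts to a map of inflations $C_v^\dagger\to X_v^\dagger$. Its weight zero part is a log map $f_v:C_v\to X_v$. This defines cutting.

Conversely, any $f_v$ with the prescribed discrete data extends uniquely, by $t\mapsto t$, to a homomorphism
$$\varphi_v:f_v^*\mathcal M_Y^{\rm gp}\longrightarrow\mathcal M^{\rm gp}_{C_v^\dagger}.$$
We must decide when the $f_v$ and $\varphi_v$ glue to a log map.

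*Matching at the nodes.* A section of $\mathcal M_C^{\rm gp}$ is a tuple of sections on the $C_v^\dagger$ that agree at the gluing nodes, because this is true for $\mathcal O_C^*$ and for $\overline{\mathcal M}_C^{\rm gp}$. So the underlying maps and the $\varphi_v$ glue exactly when they agree at each gluing node.

Regard $w_v$ and $u_e$ as integer-valued homomorphisms on $\mathcal M_Y^{\rm gp}|_{D_e}$. Their common kernel is $\mathcal M_{D_e}^{\rm gp}$, and their values on $t$ are $1$ and $0$. Since $u_e$ is primitive, there is a local section $z$ on which their values are $0$ and $1$. Thus
$$\mathcal M_Y^{\rm gp}|_{D_e}=\mathcal M_{D_e}^{\rm gp}\times t^{\mathbb Z}\times z^{\mathbb Z}.$$
Agreement of the underlying maps, together with agreement on the first factor, says exactly that $\mathrm{ev}_e=\mathrm{ev}'_e$. Agreement on $t$ is automatic. For $z$, the weights and contact orders give, at the node,
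$$\varphi_v(z)=a\,\xi^{m_e},\qquad\varphi_{v'}(z)=a'\,t^{\ell_em_e}\eta^{-m_e}\overset{(3)}{=}a'\,q_e^{-m_e}\,\xi^{m_e}.$$
Here $a,a'\in\mathcal M_S^{\rm gp}$ are determined by $f_v$, $f_{v'}$ and the choices of $z,\xi,\eta$. So agreement on $z$ is equation (2), with $c_e=a'/a$.

*Positivity is automatic.* It remains to show that the glued homomorphism $\varphi$ sends $\mathcal M_Y$ into $\mathcal M_C$ once $T$ is large. Take a geometric point $y$ of $C$ and a section $p\in\mathcal M_{Y,f(y)}$. We can choose a branch through $y$, lying on $C_v$ say, with coordinate $\zeta$, such that up to a unit
$$\varphi(p)=h\,t^{w_v(p)}\zeta^{\,j},\qquad h\in\mathcal M_S^{\rm gp},\quad j\ge0.$$
Indeed, $j=0$ at a smooth unmarked point. At a marking, $j$ is the value on $p$ of the slope of the corresponding leg of $\rho$, which is nonnegative. At a node, the two branches give opposite values of $j$.

If $w_v(p)=0$, then $\varphi(p)\in\mathcal M_C$ because $f_v$ is a log map. If $w_v(p)>0$, enlarge $T$ to contain $h\,t^{w_v(p)}$. Only generators of charts need to be checked, and $C$ is proper over $S$. So finitely many enlargements suffice locally on $S$.

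Compatibility with the structure maps to $\mathcal O$ can be checked on each $C_v$. In weight zero it holds because $f_v$ is a log map. In positive weight both sides vanish.

The glued map is $\rho$-marked by construction, and it is stable exactly when all the $f_v$ are. Cutting and gluing are mutually inverse, and they commute with base change. So $M_\rho$ is described over $\prod M_v$ by the equations $\mathrm{ev}_e=\mathrm{ev}'_e$ and (2).

The construction of cutting applies unchanged to maps to $\mathcal A$. The description of $\mathfrak E_\rho$ follows by the same argument, with $\mathcal A$ as target on the curves and $Y$ as target at the gluing nodes. Here the underlying maps glue because a glued curve is also a pushout in algebraic stacks [AGV, Appendix A]. The evaluations and the $c_e$ depend only on the restrictions of the $f_v$ to the markings. The two descriptions therefore use the same equations, which gives the last assertion. ∎

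We record what (2) means geometrically. Choose a chart $Q$ with $c\in Q^{\rm gp}$. Let $Q'$ be the saturation of $Q$ in the group obtained from $Q^{\rm gp}$ by adjoining $q$ with $q^m=c$. The functor of solutions of $q^m=c$ is pulled back from $\operatorname{Spec}\mathbb C[Q']\to\operatorname{Spec}\mathbb C[Q]$. Hence **(2) defines a finite surjective cover, étale of degree $\prod m_e$ where the log structure is trivial.**

## 5. Proof of Theorem B(c)

*The modified product.* Over $S=\prod\mathfrak K_v$, the two markings of $e$ give an evaluation map $S\sqcup S\to\mathcal A_{D_e}$. Apply Proposition 2 to it, for each $e$ in turn. We obtain a modification $\mathfrak P\to\prod\mathfrak K_v$ and expansions $\mathcal D_e$ of $D_e$ that are strict, smooth and separated over $\mathfrak P$.

The cones of $\mathcal D_e$ are the graphs of the two tropical evaluations. Thus $\mathcal D_e$ is the union of two open pieces: the boundary divisors of $\mathcal X_v$ and $\mathcal X_{v'}$ that receive the two markings.

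Let $\mathcal D$ be the fibre product of the $\mathcal D_e$ over $\mathfrak P$. Its diagonal $\Delta$ is a regular embedding. Put
$$\mathfrak P^{\rm ev}=\mathfrak P\times_{\prod\mathfrak M_v}\prod\mathfrak E_v,\qquad P=\mathfrak P\times_{\prod\mathfrak M_v}\prod M_v.$$
The evaluations give a map $\mathfrak P^{\rm ev}\to\mathcal D\times_{\mathfrak P}\mathcal D$. Let $\mathfrak G\subset\mathfrak P^{\rm ev}$ and $G\subset P$ be the preimages of the diagonal.

Since $\mathcal D_e\to\mathfrak P$ is strict, two sections agree as ordinary maps exactly when they agree as log maps. Since $\mathcal D_e\to D_e\times\mathfrak P$ is a log monomorphism, this happens exactly when $\mathrm{ev}_e=\mathrm{ev}'_e$. By Proposition 4, the map
$$\mathfrak F:=\mathfrak E_\rho\times_{\prod\mathfrak M_v}\mathfrak P\longrightarrow\mathfrak G$$
is therefore the finite surjective cover (2).

*There is no excess intersection.* The stack $\mathfrak F$ is a modification of the toroidal stack $\mathfrak E_\rho$, so its interior is dense. This interior maps into the interior of $\mathfrak P$. By surjectivity, the part of $\mathfrak G$ over the interior of $\mathfrak P$ is dense in $\mathfrak G$.

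Over that interior, $\mathcal D_e$ is the constant family with fibre the interior $D_e^\circ$ of $D_e$. Each marking of $e$ maps to the point $B\mathbb G_m$ of the Artin fan whose preimage is $D_e^\circ$. Its lifts thus form a $\mathbb G_m$-torsor over $\mathcal D_e$. So $\mathfrak P^{\rm ev}\to\mathcal D\times_{\mathfrak P}\mathcal D$ is smooth there. Hence $\mathfrak G$ is generically reduced of the expected codimension, and
$$\Delta^![\mathfrak P^{\rm ev}]=[\mathfrak G].\tag{4}$$

*The obstruction theories agree.* By (Q3), the map $\delta:\prod M_v\to\prod\mathfrak E_v$ has a perfect obstruction theory with $[P]^{\rm vir}=\delta^![\mathfrak P^{\rm ev}]$. By Proposition 4, the map $M_\rho\to\mathfrak E_\rho$ is a base change of $\delta$. It also has its own obstruction theory from (Q3).

These two theories coincide. The smooth family $C\times_{\mathcal A}Y\to C$ restricts on $C_v$ to $C_v\times_{\mathcal A_{X_v}}X_v$. The ideal of the gluing nodes in $C$ is the direct sum of the ideals of the corresponding markings in the $C_v$. A local extension of a section with prescribed values at those nodes is the same as a tuple of such extensions on the $C_v$. So the complexes and the torsors in (Q3) are identified.

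*Conclusion.* Put
$$\widetilde{\mathfrak K}_\rho=\mathfrak K_\rho\times_{\prod\mathfrak M_v}\mathfrak P,\qquad\widetilde K_\rho=\widetilde{\mathfrak K}_\rho\times_{\mathfrak M_\rho}M_\rho,\qquad\widetilde{\mathfrak F}=\widetilde{\mathfrak K}_\rho\times_{\mathfrak M_\rho}\mathfrak E_\rho.$$
The first is a modification of $\mathfrak K_\rho$. By the previous step, $[\widetilde K_\rho]^{\rm vir}=\delta^![\widetilde{\mathfrak F}]$.

The map $\mathfrak K_\rho\to\mathfrak M_\rho$ is proper, and generically it is a gerbe with cyclic group of order $k=m_\rho$. So $\widetilde{\mathfrak F}\to\mathfrak F\to\mathfrak G$ is proper, of DM type, and of degree $(\prod m_e)/m_\rho$. Its base change along $\delta$ is $\mu:\widetilde K_\rho\to G$.

Having restricted $\mathfrak M$ to a finite type open does no harm here. The omitted part of $\mathfrak F$ has closed image in $\mathfrak G$. By the last assertion of Proposition 4 this image misses the image of $G$, so we may remove it.

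Now (Q2) and (4) give
$$m_\rho\,\mu_*[\widetilde K_\rho]^{\rm vir}=\Big(\prod m_e\Big)\delta^![\mathfrak G]=\Big(\prod m_e\Big)\delta^!\Delta^![\mathfrak P^{\rm ev}]=\Big(\prod m_e\Big)\Delta^![P]^{\rm vir}.\qquad∎$$

## 6. Preparing the degeneration

This reduction is the one made in [R]. As there, it uses the birational invariance of Abramovich and Wise, which was not needed above.

Only finitely many rigid $\rho$ have $M_\rho\neq\emptyset$. None has a contracted bounded edge, since the length of such an edge could vary. Choose a projective subdivision of $\Sigma_Y$ in which the cones over the images of their vertices, edges and legs are unions of cones. The cutting procedure of Lemma 1 provides one. Break each $\rho$ at the vertices of the new $\Sigma_1$, and call the result $\rho'$. A base change $t=s^d$ clears all denominators. On the resulting degeneration $Y'$, every $\rho'$ is in standard position.

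We use the following form of birational invariance ([AW, §1.6], taken relative to $\mathbb A^1$; see also [HW]). There is a stack $\mathfrak M'$ with
$$M(Y')=M(Y)\times_{\mathfrak M}\mathfrak M',$$
compatibly with obstruction theories. It is strict étale over the stack $\mathfrak M$ of $Y'$, and it is proper and birational over the normalized base change of the stack $\mathfrak M$ of $Y$.

Consequently the divisor of $s$ on $\mathfrak M'$ pushes forward to the divisor of $t$ on $\mathfrak M$. A component that dominates a component of type $\rho$ has type $\rho'$. Every other component is contracted, or lies over a component that misses the image of $M(Y)$.

By (Q2), the virtual class of the central fibre of $M(Y)$ is the pushforward of the terms indexed by the $\rho'$ in Theorem B(b) for $Y'$. Theorem B(c) applies to each of these terms.
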